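\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\figurename}{Algorithm}

\begin{document}

\title{Delaunay Triangulations in Time Linear in the Output Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that, in any fixed dimension, turns a well-separated pair decomposition of a point set into its Delaunay triangulation. It uses $O(f)$ steps and $O(f)$ priority queue operations, where $f$ is the number of Delaunay simplices. Nothing is assumed about the triangulations of samples. For points with polynomially bounded integer coordinates, this gives the optimal running time $O(f)$ on a real-RAM with a restricted floor function. On a word RAM, it gives the time needed to sort $f$ integers.
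\end{abstract}

Buchin~\cite{B} reduced Delaunay triangulations to nearest-neighbor graphs. He obtained linear expected time for $N$ points of polynomially bounded spread, provided that random samples of the points have Delaunay triangulations of linear expected size. His model is a real-RAM with a \emph{restricted} floor function, whose results must have $O(\log N)$ bits. Buchin and Mulzer~\cite{BM} developed this into an algorithm that runs in sorting time in the plane, and L\"offler and Mulzer~\cite{LM} gave a deterministic planar reduction.

In higher dimensions the bounds of~\cite{B,BM} depend on the triangulations of samples, which can be much larger than the size $f$ of the output. For example, place points evenly on two short perpendicular segments that touch a sphere in $\R^3$ at opposite poles. Add the center and the corners of a large enclosing simplex, and perturb slightly. The triangulation has linear size, but a random half of the points misses the center with probability about $1/2$ and so has quadratic expected complexity. Output-sensitive algorithms avoid this dependence but are slower. Seidel's~\cite{S} takes time $O(N^2+f\log N)$, and there are bounds of $O(f\log^2N)$ in $\R^3$~\cite{CSY} and $O(f\log^3N)$ in $\R^4$~\cite{AR}. For spread $\Delta$ in any fixed dimension, Miller and Sheehy~\cite{MS} achieve $O(f\log N\log\Delta)$. This is $O(f\log^2N)$ for polynomially bounded integer coordinates.

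We obtain time $O(f)$ for such coordinates, in Buchin's model and in every fixed dimension, without randomization and without a hypothesis on samples (Corollary~\ref{cor:linear}). We also extend the sorting-time bound of~\cite{BM} to an output-sensitive bound in every fixed dimension (Corollary~\ref{cor:word}). Both results follow from a reduction to $O(f)$ priority queue operations (Theorem~\ref{thm:main}). The reduction holds for arbitrary real coordinates. Integrality is used only to make the queue fast.

We find the simplices roughly in the order in which they enter the $\alpha$-complex~\cite{EM}. As in~\cite{MS}, we let the Voronoi cells of the input grow at the expense of auxiliary points, here the points of a grid. As in~\cite{S}, a new simplex is detected where two edges of a polygon meet. Doing this everywhere would cost time for each Voronoi face at each of $\log\Delta$ scales. Our main observation is that a face is needed at only a constant number of scales. We cannot tell these scales in advance, but a centerpoint of the edges of the face warns us of them in time, at constant amortized cost.

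\begin{figure}[t]
\hrule\medskip
\textbf{Input:} A set $P\subset\R^d$ with a well-separated pair decomposition.\\
\textbf{Output:} The Delaunay triangulation of $P$.
\begin{enumerate}
\item[1] Make the sites known, compute the numbers $h(p,\kappa)$, and set $r\leftarrow r_1$.
\item[2] Repeat the following round.
\begin{enumerate}
\item[2.1] Carry out the vertex tests that are due and update the live edges.
\item[2.2] Renew the witnesses that are due and update the expiry levels.
\item[2.3] Schedule the proposals of the grid edges near the sites on call.
\item[2.4] Set the clock to $0.6r^2$ and start the trackers of the awake sectors. Handle all events up to time $4r^2$ in the order of their times.
\item[2.5] Pass to the next radius $r$, or stop if there is none.
\end{enumerate}
\end{enumerate}
\hrule
\caption{Construction in rounds of growing radius}
\label{alg}
\end{figure}

\paragraph{General Setup.}
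The dimension $d\ge2$ is fixed. The set $P$ consists of $N>d$ \emph{sites} in general position: any $d+1$ are affinely independent and no $d+2$ lie on a sphere. Let $\delta(x)=\dist(x,P)$. For a nonempty set $\sigma$ of at most $d+1$ sites, let $A_\sigma$ be the flat of points equidistant from these sites. It has dimension $d+1-|\sigma|$. A point of $A_\sigma$ \emph{violates} a site $s$ if it is strictly closer to $s$ than to the sites of $\sigma$. The points that violate no site form the Voronoi face $V_\sigma$.

We call $\sigma$ a \emph{simplex} if $V_\sigma\ne\emptyset$, and then put $\rho(\sigma)=\min_{V_\sigma}\delta$. The number of simplices is $f\ge N$. We write $\sigma+s$ and $\sigma-s$ for adding and removing a site. A site $s\notin\sigma$ is a \emph{neighbor} of $\sigma$ if $\sigma+s$ is a simplex. The numbers $\deg\sigma$ of neighbors sum to $O(f)$.

Fix a finite family of rational convex polyhedral \emph{cones} with apex $0$, each of angular diameter at most $30^\circ$, whose interiors cover $\R^d\setminus\{0\}$. By compactness there is a rational constant $0<\varepsilon\le1/100$ such that, for every $v\neq0$, some cone contains the ball $B(v,100\varepsilon|v|)$. For each cone $\kappa$ fix a rational linear function $\ell_\kappa$ with $|v|/2\le\ell_\kappa(v)\le|v|$ on $\kappa$.

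Algorithm~\ref{alg} maintains a set of \emph{known} simplices, closed under taking nonempty subsets. With a known simplex $\sigma$ it stores a point $y_\sigma\in V_\sigma$ and the lists of known simplices $\sigma+s$ and $\sigma+s+s'$, in order of discovery. Initially the sites are known, with $y_{\{p\}}=p$. Each round has a \emph{radius} $r$ and starts with the following invariant.
\begin{quote}
$I(r)$: Every simplex with $\rho(\sigma)\le r$ is known. If $\rho(\sigma)\le0.8r$, then $\delta(y_\sigma)\le0.9r$.
\end{quote}
A known simplex is \emph{young} if it became known in a round of radius greater than $\varepsilon r$, possibly the current one. Otherwise it is \emph{old}. Sites are always old.

A round uses a grid of closed cubes of side $\varepsilon r/d$. The set of their centers is $Z=p_1+\xi+(\varepsilon r/d)\mathbb Z^d$, where $p_1$ is the first site. A \emph{grid face} is a face of any dimension of a cube. The shift $\xi$ is generic in the following sense: if $A_\sigma$ meets the affine hull of a grid face $W$ within distance $3r$ of $P$, then the intersection has dimension $\dim W-|\sigma|+1$. We explain how to achieve this in the proof of Theorem~\ref{thm:main}. Put
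\[
\psi_p(x)=|x-p|^2-\dist(x,Z)^2=\max_{c\in Z}\bigl(|x-p|^2-|x-c|^2\bigr),
\qquad \psi=\min_{p\in P}\psi_p .
\]
Each $\psi_p$ is convex, is affine on every cube, and equals $\psi$ on the Voronoi cell of $p$. Moreover
\begin{equation}\label{eq:psi}
\delta^2-10^{-4}r^2\le\psi\le\delta^2 .
\end{equation}
The round runs a clock from $0.6r^2$ to $4r^2$. It aims to know each simplex $\sigma$ by the time $\mu(\sigma)=\min_{V_\sigma}\psi$.

\paragraph{Selecting the Faces for a Round.}
A \emph{sector} is a pair $(\beta,\kappa)$ of a known simplex with $|\beta|\le d-1$ and a cone. Its \emph{apex} $o$ is the first site of $\beta$ in the input order, and its polyhedron is $X=V_\beta\cap(o+\kappa)$. The \emph{level} of a point $x$ is $\ell_\kappa(x-o)$. An edge of $X$ is \emph{live} if it has a point of level at most $r/4$ and a point of level greater than $r/4$. The \emph{label} of an edge is the set of sites nearest to its relative interior. This is a simplex containing $\beta$. An edge is determined by its label and the smallest face of $o+\kappa$ containing it.

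We do not construct $X$, but we maintain its live edges by \emph{vertex tests}. When a simplex $\sigma$ becomes known, we consider every $o\in\sigma$ and every cone $\kappa$. We list the $O(1)$ distinct points $x\in o+\kappa$ that are the only common point of $A_\sigma$ and the affine hull of some face of $o+\kappa$. Each such $x$ is tested once, in the first subsequent round with $r\ge4\ell_\kappa(x-o)$. It passes if $\delta(y_\sigma)\le r$ and $x$ is strictly closer to $\sigma$ than to every known neighbor of $\sigma$. In that case, for every sector $(\beta,\kappa)$ with $\beta\subseteq\sigma$ and apex $o$, we \emph{toggle} the edges of $X$ at $x$: those in the list of live edges are removed and the others are inserted. These edges are found in constant time from $\sigma$ and $\kappa$.

A sector with live edges has a \emph{witness}, computed as follows. Let $m$ be the number of live edges. Parametrize the line of each by level, as $\ell\mapsto a+\ell b$, and regard it as the point $(a,b)\in\R^{2d}$. Find a point $(a^*,b^*)$ such that every halfspace containing it contains at least $\gamma m$ of these points, where $\gamma=1/(4d+2)$. For this we use that, in fixed dimension, a constant-size subset that approximates the fraction of points in every halfspace to within $\gamma$ can be found in deterministic linear time~\cite{CM}. A centerpoint of that subset will do. The witness is the line $w(\ell)=a^*+\ell b^*$. It is a convex combination of the $m$ lines. Hence $w(\ell)$ lies in $A_\beta$ and has level $\ell$, and $w(r/4)\in X$ for the current radius $r$.

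The witness is \emph{renewed} in Step~2.2 if the number of toggles since the last renewal is positive and at least $\gamma m$. Here $m$ is the number of live edges at the last renewal, initially $0$. Thus after Step~2.2 there are at most $2m$ live edges, and there is one if and only if $m>0$.

Sites are \emph{checked} against the current witness. At a renewal we check the sites in the labels of all live edges. Afterwards we check the sites in the label of each edge that becomes live. In every round we also check each $s$ for which $\beta+s$ is young, either in Step~2.2 or as soon as $\beta+s$ becomes known. The \emph{expiry level} of the sector is
\[
T=\sup\{\ell: w(\ell)\in o+\kappa\text{ and $w(\ell)$ violates no checked site}\},
\]
with $T=\infty$ if $m=0$. A check updates $T$ in constant time. The sector is \emph{awake} if $\beta$ is young or $T\le3r$. A sector may wake up in the middle of Step~2.4, and it then stays awake for the rest of the round.

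\paragraph{Finding Simplices in a Round.}
Simplices are found through \emph{proposals}. A proposal consists of a set $\sigma$, a known \emph{base} $\beta\subset\sigma$, and a point $z\in A_\sigma$. It is handled at time $t=\psi_p(z)$, where $p\in\sigma$. It is \emph{accepted} if
\begin{equation}\label{eq:accept}
\psi(y_\beta)<\max(t,0.9r^2)\quad\text{and $z$ violates no known neighbor of $\beta$.}
\end{equation}
Then every nonempty $\tau\subseteq\sigma$ becomes known, and we set $y_\tau\leftarrow z$ if $\tau$ is new or $t<\psi(y_\tau)$.

Proposals with $|\sigma|=2$ come from the well-separated pair decomposition~\cite{CK}. We use it in the following form. There is a rooted tree with $O(N)$ nodes whose leaves are the sites, and we identify a node with the set of sites below it. There are $O(N)$ ordered pairs $(S,S')$ of nodes such that every ordered pair of distinct sites lies in some $S\times S'$. Each pair of nodes has a vector $u\neq0$, the difference of two representatives, with $|(q-p)-u|\le|u|/10$ for all $p\in S$ and $q\in S'$.

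As in~\cite{LM}, we group the pairs by direction. Assign to each pair a cone containing its vector. Let $h(p,\kappa)$ be the minimum of $\ell_\kappa(u)$ over the pairs with cone $\kappa$ and $p\in S$, or $\infty$ if there is none. One pass down the tree computes all these numbers. The first radius $r_1$ is a third of the smallest of them. A site $p$ is \emph{on call} if $r/2\le h(p,\kappa)\le5r$ for some $\kappa$.

In Step~2.3 every site on call registers with the $O(1)$ grid edges within distance $3r$, and we group the registrations by sorting. For each such grid edge $W$ we maximize $\min_s\psi_s$ over $W$, where $s$ ranges over the registered sites. This is a linear program in two variables and takes linear time~\cite{M}. If exactly two sites $p,q$ attain the minimum at the optimum $z$, and its value is in the range of the clock, we schedule the proposal of $\{p,q\}$ with base $\{p\}$ and point $z$.

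Larger proposals come from \emph{trackers}. An awake sector $(\beta,\kappa)$ with apex $o$ considers the $O(1)$ grid faces $W$ of dimension $|\beta|+1$ within distance $3r$ of $o$. The \emph{height} on $\aff W$ is the affine function that agrees with $\psi_o$ on $W$. The sector has a tracker for $W$ if $\Pi=A_\beta\cap\aff W$ is a plane on which the height is not constant. We draw $\Pi$ with the height as vertical coordinate.

Suppose the points of $\Pi$ that do not violate $s$ form a halfplane bounded by a non-horizontal line $L_s$. Then $s$ is a \emph{left} or a \emph{right} site, according to the side on which $L_s$ bounds the halfplane. The tracker ignores all other sites. It holds at most one left and one right site, initially none. When a site is \emph{offered} at time $t$, the tracker compares it with the site it holds on that side, if any, and keeps the one that is more restrictive at heights just above $t$.

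A known simplex $\beta+s$ or $\beta+s+s'$ is \emph{relevant} to the sector if it is young or is contained in the label of a live edge. Each relevant simplex schedules offers to each tracker. It does so when the trackers start or when it becomes known, whichever is later.
\begin{itemize}
\item The simplex $\beta+s$ offers $s$ at the time equal to the height of the lowest point of $L_s\cap W$, if there is such a point.
\item The simplex $\beta+s+s'$ offers $s$ and $s'$ at the time equal to the height of the point $A_{\beta+s+s'}\cap\Pi$, if there is such a point.
\end{itemize}
An offer whose time has already passed is made at once.

Suppose the tracker holds sites $p$ and $q$, and the intersection of their halfplanes has a highest point $z$ whose height is at least the current time. If the tracker still holds these sites when the clock reaches that height, it stops for the rest of the round. It then proposes $\beta+p+q$ with base $\beta$ and point $z$, provided that $z\in W$ and the following condition holds, which takes constant time to decide:
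\begin{equation}\label{eq:close}
\begin{gathered}
\text{every point of $A_\beta\cap(o+\kappa)$ that violates}\\
\text{neither $p$ nor $q$ has level less than $3r$.}
\end{gathered}
\end{equation}
Offers, stops and proposals are kept in a priority queue. Those later than $4r^2$ are discarded, as are all trackers at the end of the round.

A second priority queue, the \emph{calendar}, holds the radii at which something becomes due. These are $4\ell_\kappa(x-o)$ for each pending vertex test, and the finite values $h(p,\kappa)/5$ and $T/3$. A round begins by removing the entries that are at most $r$. The sites on call, the young simplices and the awake sectors are kept in lists. If any of these lists was nonempty during the round, the next radius is $2r$. Otherwise it is $\max(2r,R)$, where $R$ is the smallest entry of the calendar, and we stop if there is no entry.

\paragraph{Analysis.}
We first show that a round preserves the invariant. In Lemmas~\ref{lem:live}--\ref{lem:round} we assume that all earlier rounds have worked correctly and that $I(r)$ holds. Both kinds of test rest on the following fact.

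\begin{lemma}\label{lem:test}
If $y\in V_\sigma$ and $x\in A_\sigma\setminus V_\sigma$, then $x$ violates a neighbor $s$ of $\sigma$ such that $V_{\sigma+s}$ meets the half-open segment $[y,x)$.
\end{lemma}

\begin{proof}
The last point of the segment in $V_\sigma$ is not $x$. One of the linear constraints of $V_\sigma$ is tight at that point and is violated beyond it.
\end{proof}

\begin{lemma}\label{lem:live}
After Step~2.1, the list of each sector consists of its live edges.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of $X$, and let $\sigma$ be its set of nearest sites. Then $x$ is the only common point of $A_\sigma$ and the affine hull of the smallest face of $o+\kappa$ containing $x$. In the first round in which its level is at most $r/4$, we have $\rho(\sigma)\le|x-o|\le r/2$. By $I(r)$, the simplex $\sigma$ is already known and $\delta(y_\sigma)\le r$. So $x$ is tested in this round and passes.

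Conversely, suppose $x$ passes its test for $\sigma$. The segment $[y_\sigma,x]$ stays within distance $r$ of $o$, so every simplex $\sigma+s$ whose face meets it is known. By Lemma~\ref{lem:test} we have $x\in V_\sigma$, and by the strict inequalities in the test $x$ has no further nearest site. Thus $x$ is a vertex of $X$, and it is reported only once.

The reported vertices are therefore exactly those of level at most $r/4$. The level tends to infinity along an unbounded edge, so an edge is live if and only if exactly one endpoint of it has been reported.
\end{proof}

Next we describe the point at which the clock first reaches a face. The role of the signs of the barycentric coordinates is familiar from the Morse theory of $\alpha$-complexes~\cite{BE}.

\begin{lemma}\label{lem:birth}
Let $\tau$ be a simplex with $0.6r^2<\mu(\tau)\le4r^2$. Then there is a point $z\in V_\tau$ with $\psi(z)=\mu(\tau)$ and the following properties. Here $\sigma\supseteq\tau$ is the set of sites nearest to $z$, and $W$ is the smallest grid face containing $z$.
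\begin{enumerate}
\item[(a)] $0.77r\le\delta(z)\le2.01r$ and $\dim W=|\sigma|-1$.
\item[(b)] Some affine combination $c=\sum_{s\in\sigma}\lambda_ss$ satisfies $|c-z|\le\varepsilon r$ and has positive coefficients $\lambda_p,\lambda_q$ at two distinct sites $p,q$.
\item[(c)] The sets $V_{\sigma-p}\cap W$ and $V_{\sigma-q}\cap W$ are segments of positive length with endpoint $z$, and $\psi$ strictly decreases along both away from $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi$ is affine on the intersection of $V_\tau$ with any cube. So it attains its minimum at a vertex $z$ of one of these polytopes. Near $z$ the flat $A_\sigma\cap\aff W$ lies in that polytope, hence it is the single point $z$. Genericity and~\eqref{eq:psi} give (a).

Fix $s\in\sigma$. The face $V_\sigma$ contains a neighborhood of $z$ in $A_\sigma$, so the convex function $\psi_s$ has a subgradient at $z$ orthogonal to $A_\sigma$. This subgradient is $2(c-s)$, where $c$ is a convex combination of the centers of the cubes containing $W$. Hence $c\in\aff\sigma$ and $|c-z|\le\varepsilon r$. If only one coefficient $\lambda_p$ were positive, we would have
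\[
|c-z|\ge\lambda_p\delta(z)-\sum_{s\ne p}|\lambda_s|\,\delta(z)=\delta(z)>\varepsilon r .
\]
This proves (b).

The flat $A_{\sigma-p}\cap\aff W$ is a line through $z$ that is not contained in $A_\sigma$. Choose its direction $v$ so that $v\cdot(p-q)<0$. For small $\theta>0$, the point $z+\theta v$ lies in $V_{\sigma-p}\cap W$ and the point $z-\theta v$ violates $p$. The slope of $\psi_q$ in direction $v$ is $2v\cdot(c'-q)$ for the center $c'$ of every cube containing $W$. It therefore equals
\[
2v\cdot(c-q)=2\lambda_p\,v\cdot(p-q)<0 .
\]
Exchanging $p$ and $q$ completes the proof of (c).
\end{proof}

In the next two lemmas, $z,\sigma,W,c,p,q$ are as in Lemma~\ref{lem:birth}.

\begin{lemma}\label{lem:edge}
If $\sigma=\{p,q\}$, then Step~2.3 schedules the proposal of $\sigma$ with point $z$.
\end{lemma}

\begin{proof}
Let $u$ and $\kappa$ be the vector and the cone of a pair of nodes that covers $(p,q)$. Since $|p-q|\le4.02r$, we have $h(p,\kappa)\le|u|\le5r$.

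Let $(S,S')$, with vector $u'$, be the pair that defines $h(p,\kappa)$, and let $b\in S'$. In the sequence
\[
b-p,\quad u',\quad u,\quad q-p,\quad z-p
\]
the angles between consecutive vectors are at most $6^\circ$, $30^\circ$, $6^\circ$ and $1^\circ$. The last bound holds because $c$ lies on the segment $pq$. The site $b$ is no closer to $z$ than $p$ is, so $|b-p|\ge2\delta(z)\cos43^\circ>1.1r$. Hence $|u'|\ge r$ and $h(p,\kappa)\ge r/2$.

Thus $p$ is on call, and by symmetry so is $q$. Both register with the grid edge $W$. The objective of its linear program lies between $\psi$ and $\min(\psi_p,\psi_q)$. These agree at $z$, and by (c) the latter has its unique maximum on $W$ there. So $z$ is the optimum, and exactly $p$ and $q$ attain the minimum at $z$.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $|\sigma|\ge3$, let $\beta=\sigma-p-q$, and let $o$ be the first site of $\beta$. Put $v=z-o$ and choose a cone $\kappa\supseteq B(v,100\varepsilon|v|)$.
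\begin{enumerate}
\item[(i)] Condition~\eqref{eq:close} holds.
\item[(ii)] Every old simplex $\pi\supseteq\beta$ with $V_\pi\cap W\ne\emptyset$ is contained in the label of a live edge of $(\beta,\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y\in A_\beta\cap(o+\kappa)$ violate neither $p$ nor $q$. The product $(y-z)\cdot(s-o)$ is zero for $s\in\beta$ and at most zero for $s\in\{p,q\}$. Put $g=c-o$. By (b) we have $(y-z)\cdot g\le0$ and $g\in\kappa$. Therefore
\[
|y-o|\,|g|\cos30^\circ\le(y-o)\cdot g\le v\cdot g\le2.01r\,|g| ,
\]
which gives $|y-o|<3r$.

(ii) Since $\pi$ is old, $V_\pi$ has a point $x_0$ within distance $3\varepsilon r$ of $o$: the point with which $\pi$ became known. Take $x_1\in V_\pi\cap W$, so that $|x_1-z|\le\varepsilon r$. For $1/10\le\theta\le1$, the point $x_\theta=(1-\theta)x_0+\theta x_1$ is within distance $3\varepsilon r\le100\varepsilon\theta|v|$ of $o+\theta v$. So it lies in the face $V_\pi\cap(o+\kappa)$ of $X$. The level of $x_{1/10}$ is at most $0.201r+0.03r<r/4$, and the level of $x_1$ is at least $0.76r/2>r/4$. Start at a vertex of minimum level of this face and follow edges of the face along which the level increases. This path gets above level $r/4$, so it contains a live edge. The label of that edge contains $\pi$.
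\end{proof}

\begin{lemma}\label{lem:round}
Every proposal accepted in the round satisfies $z\in V_\sigma$. After the round, $I(r')$ holds for all $r'$ with $\sqrt2\,r\le r'\le2r$.
\end{lemma}

\begin{proof}
We prove the first statement together with the following one, by induction over the finitely many times $t$ that are event times or values of $\mu$.
\begin{quote}
$(*)$ Once the events up to time $t$ have been handled, every simplex $\tau$ with $\mu(\tau)\le t$ is known and satisfies $\psi(y_\tau)\le\max(\mu(\tau),0.81r^2)$.
\end{quote}
For simplices with $\mu(\tau)\le0.6r^2$, this holds from the start by~\eqref{eq:psi} and $I(r)$.

Consider a proposal accepted at time $t$, and put $t'=\max(t,0.9r^2)$. By induction and $I(r)$, every simplex with $\mu<t'$ is known. For $s\in\beta$, convexity and~\eqref{eq:accept} give $\psi_s<t'$ on $[y_\beta,z)$. By Lemma~\ref{lem:test} we get $z\in V_\beta$, and hence $z\in V_\sigma$.

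Now let $\mu(\tau)=t>0.6r^2$ and apply Lemma~\ref{lem:birth}. It suffices to show that $\sigma$ is proposed with point $z$ and a base $\beta$ contained in $\sigma-p$ or $\sigma-q$. Indeed, (c) then gives $\mu(\beta)<t$, so~\eqref{eq:accept} holds by induction, and the acceptance establishes $(*)$ for $\tau$. For $|\sigma|=2$ we use Lemma~\ref{lem:edge}. Otherwise take $\beta$ and $\kappa$ from Lemma~\ref{lem:sector}. By (c), the simplices $\beta$, $\beta+p$ and $\beta+q$ are known before time $t$.

We claim that the sector $(\beta,\kappa)$ is awake before time $t$. This is clear if $\beta$ is young. If $\beta$ is old, then by (ii) the sector has a live edge and hence a witness $w$. Again by (ii), each of $\beta+p$ and $\beta+q$ is young or lies in the label of a live edge. So $p$ and $q$ are checked before time $t$. The set whose supremum is $T$ is an interval that contains a level at most $r/4$. If $T>3r$ after these checks, the point $w(3r)$ would contradict (i). This proves the claim. Let $t_0<t$ be the time at which the trackers of the sector start.

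By (a) and (c) there is a tracker for $W$. In its plane, the halfplanes of $p$ and $q$ intersect in the wedge at $z$ spanned by the segments $e_p=V_{\beta+p}\cap W$ and $e_q=V_{\beta+q}\cap W$. Both segments descend from $z$. So $z$ is the highest point of the wedge, and one of $p,q$ is a left site and the other a right site. The halfplane of every site contains $z$, so the tracker cannot stop before time $t$.

Let $x$ be the lower endpoint of $e_p$. Either $x$ is the lowest point of $L_p\cap W$, or it lies in $V_{\beta+p+s}$ for a further site $s$. In the second case $A_{\beta+p+s}\cap\Pi=\{x\}$ by genericity. Let $\pi$ be $\beta+p$ in the first case and $\beta+p+s$ in the second. Then $\mu(\pi)\le\psi(x)<t$. So $\pi$ is known by time $t_p=\max(\psi(x),t_0)<t$, and by (ii) it is relevant. It therefore offers $p$ at time $t_p$.

Every site outside $\sigma$ is strictly farther from $z$ than $p$ is, and is no closer to $x$. Its constraint thus holds strictly on $e_p\setminus\{x\}$. Consequently the tracker holds $p$ after the offer, and no offer up to and including time $t$ displaces it. The same is true of $q$. The tracker therefore stops at $z$ and, by (i), proposes $\sigma$. This completes the induction.

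Finally, $\rho(\tau)\le r'$ implies $\mu(\tau)\le4r^2$, so $\tau$ is known. If $\rho(\tau)\le0.8r'$, then $(*)$ and~\eqref{eq:psi} give
\[
\delta(y_\tau)^2\le\max(0.64r'^2,0.81r^2)+10^{-4}r^2\le0.81r'^2 .\qedhere
\]
\end{proof}

We can now bound the running time in terms of the cost of a priority queue. A queue operation is an insertion, a deletion, or a request for the minimum. Keys are tuples of $O(1)$ numbers, ordered lexicographically.

\begin{theorem}\label{thm:main}
Let $d\geq2$ be fixed. Let $P\subset\R^d$ be a set of points in general position, with spread $\Delta$, whose Delaunay triangulation has $f$ simplices. Given a well-separated pair decomposition of $P$, Algorithm~\ref{alg} constructs the triangulation deterministically with $O(f)$ priority queue operations and $O(f)$ further steps of a real-RAM. It applies the floor function only to numbers of absolute value $O(\Delta)$.
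\end{theorem}

\begin{proof}
\emph{Correctness.} Two sites covered by a pair with vector $u$ have distance at least $0.9|u|>2r_1$. So only the sites have $\rho\le r_1$, and $I(r_1)$ holds. Lemma~\ref{lem:round} covers a step from $r$ to $2r$. If the radius jumps from $r$ to $R>2r$, write $R/r$ as a product of factors in $[\sqrt2,2]$ and imagine rounds with the intermediate radii. In these rounds no test is due, no site is on call, no simplex is young and no sector is awake. They do nothing, and by Lemma~\ref{lem:round} they lead to $I(R)$. In the same way, when the algorithm stops, $I(r)$ holds for arbitrarily large $r$. So all simplices are known.

\emph{Implementation.} The record of a simplex is found in a trie of depth $d+1$ indexed by its sites. The arrays of the trie need not be initialized~\cite[Exercise~2.12]{AHU}, so an access takes constant time. We reserve polynomially many memory cells and touch $O(f)$ of them. The record of a live edge is stored with its label. The floor function serves only to locate, in the current grid, points within distance $O(r)$ of a site. Since $r_1$ is at least a constant times the smallest distance between sites, its arguments are $O(\Delta)$.

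For the shift we use a symbolic perturbation~\cite{SoS}. If the directions of $A_\sigma$ and $W$ span $\R^d$, the two flats intersect in the required dimension. Otherwise the shifts for which they meet lie in a hyperplane. So for any finite set of rounds, $\xi=(\eta,\eta^2,\dots,\eta^d)$ is generic for all sufficiently small $\eta>0$. We treat $\eta$ as an infinitesimal. Vertex test points, witnesses and radii do not involve $\eta$. Every other geometric quantity is a rational function of constant degree in $\eta$, so its sign is found in constant time. Event times are polynomials in $\eta$, and their keys are their coefficient tuples.

\emph{Running time.} The radius at least doubles from one executed round to the next. Hence each simplex is young in $O(1)$ rounds, and each site is on call in $O(1)$ rounds. In such a round a young simplex causes $O(1)$ checks and offers. Step~2.3 costs $O(N)$ in total, where we sort with the priority queue.

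A simplex $\sigma$ has $O(1)$ vertex tests, each of cost $O(1+\deg\sigma)$ and each causing $O(1)$ toggles. So the tests cost $O(f)$, and there are $O(f)$ toggles. A renewal after $k$ toggles finds at most $k/\gamma+k$ live edges. Hence the values $m$ of all renewals sum to $O(f)$, which also bounds the cost of the renewals.

Apart from the work charged to young simplices and the handling of proposals, an awake sector costs $O(1+m)$ per round. We claim that each witness is in use during only $O(1)$ rounds in which its sector is awake. The simplex $\beta$ is young in $O(1)$ rounds, so let $r$ be the first radius at which the witness has $T\le3r$. Then $w(4r)$ lies in an open halfspace disjoint from $X$. The pairs $(a,b)$ for which $a+4rb$ lies in that halfspace form a halfspace of $\R^{2d}$ containing $(a^*,b^*)$. So at least $\gamma m$ of the edges from which the witness was computed end below level $4r$. They have all been toggled by the first round of radius at least $16r$, which forces a renewal. This proves the claim. A sector without a witness is awake only while $\beta$ is young. The awake sectors therefore cost $O(f)$ in total.

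Handling a proposal with base $\beta$ costs $O(1+\deg\beta)$, so it remains to see that each simplex is a base $O(1)$ times. For the proposals of Step~2.3 this is clear. A tracker makes at most one proposal per round, and $\beta$ is young in $O(1)$ rounds. Suppose a sector makes a proposal while $\beta$ is old. Then it has a live edge, so $X$ has a point of level greater than $r/4$. By~\eqref{eq:close}, all points of $X$ have level less than $3r$. Since $X$ does not depend on the round, this happens in only $O(1)$ rounds.

Finally, the calendar is updated $O(1)$ times per site, vertex test, check and renewal. Every round after the first either removes an entry from it or follows a round with a site on call, a young simplex or an awake sector. So there are $O(f)$ rounds.
\end{proof}

To obtain linear time, we show that in the model of~\cite{B} a priority queue with short keys takes constant time per operation. The power of unit-cost arithmetic on long numbers is well known from sorting~\cite{KR}. Reading off an index as a quotient of two sums is a standard device in streaming algorithms.

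\begin{lemma}\label{lem:queue}
Fix $k$. On a real-RAM with the restricted floor function, after $O(N)$ preprocessing, a priority queue with keys in $\{0,\dots,N^k-1\}$ can be maintained in constant time per operation.
\end{lemma}

\begin{proof}
Tabulate $4^{-i}$ for $0\le i<N$. Write the keys in base $N$ and store them in a trie of depth $k$, again with uninitialized arrays. A leaf holds a doubly linked list of the items with its key. At an inner node let $J$ be the set of digits whose subtrees are nonempty, and store
\[
D=\sum_{i\in J}4^{-i}\qquad\text{and}\qquad D'=\sum_{i\in J}i\,4^{-i}.
\]
An insertion or deletion changes at most one term of these sums at each of $k$ nodes, and a subtree is empty if and only if $D=0$. If $j=\min J$, then
\[
0\le\frac{D'}{D}-j\le\sum_{i>j}(i-j)\,4^{j-i}\le\frac49 .
\]
So $j=\lfloor D'/D\rfloor$, and $k$ restricted floor operations lead to the minimum.
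\end{proof}

\begin{corollary}\label{cor:linear}
Let $d$ be fixed, and let $P\subset\R^d$ be a set of $N$ points in general position with integer coordinates of absolute value $N^{O(1)}$. On a real-RAM with the restricted floor function, the Delaunay triangulation of $P$ can be constructed deterministically in time $O(f)$, where $f$ is its size.
\end{corollary}

\begin{proof}
We first bound the numbers used by Algorithm~\ref{alg} on $b$-bit integer coordinates. The radius $r_1$ and the calendar entries arise from $O(1)$ coordinates by $O(1)$ arithmetic operations. For expiry levels this holds because a witness is a centerpoint of $O(1)$ lines. So these numbers are rationals of $O(b)$ bits. All values $\rho(\sigma)$ are at most $2^{O(b)}$. Once $r$ exceeds these values and all possible calendar entries, the algorithm stops within $O(1)$ rounds. Every radius is $r_1$ or a calendar entry times a power of two, so it too has $O(b)$ bits, as do the grid indices.

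All other geometric quantities, including the components of the keys, arise from $O(1)$ coordinates, radii and grid indices by $O(1)$ operations. So they are rationals of $O(b)$ bits. For a suitable constant $K$, the map $x\mapsto\lfloor2^{Kb}x\rfloor$ is strictly increasing on them. After adding an offset and concatenating components, the keys become integers of $O(b)$ bits.

Here $b=O(\log N)$, so Lemma~\ref{lem:queue} applies. Chan~\cite{C} computes a well-separated pair decomposition of points of polynomially bounded spread in deterministic linear time in this model. The claim follows from Theorem~\ref{thm:main}.
\end{proof}

For the word RAM we assume multiplication, division and, as in~\cite{BM}, constant-time interleaving of the bits of the coordinates. Let $\mathrm{sort}(n)=nS(n)$, where $S(n)$ is the time per key needed to sort up to $n$ integers of $O(1)$ words.

\begin{corollary}\label{cor:word}
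Let $d$ be fixed, and let $P\subset\R^d$ be a set of $N$ points in general position whose coordinates are integers that fit into a word. The Delaunay triangulation of $P$ can be constructed on a word RAM in time $O(\mathrm{sort}(f))$. In particular, it can be constructed deterministically in time $O(f\log\log N)$, and in expected time $O(f\sqrt{\log\log N})$.
\end{corollary}

\begin{proof}
In this model the pair decomposition takes time $O(\mathrm{sort}(N))$~\cite{C,BM}. By the preceding proof, all numbers and keys of Algorithm~\ref{alg} fit into $O(1)$ words. Thorup~\cite{T} showed by a deterministic reduction that sorting in time $S(n)$ per key yields a priority queue for $n$ keys with time $O(S(n))$ per operation. This gives the first bound. For the others we use $f=N^{O(1)}$, together with $S(n)=O(\log\log n)$ deterministically~\cite{H} and $S(n)=O(\sqrt{\log\log n})$ in expectation~\cite{HT}.
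\end{proof}

Two questions remain open. Lemma~\ref{lem:queue} computes with numbers of $\Theta(N)$ bits, so it does not give time $O(f)$ on a word RAM. Also, for arbitrary real coordinates of polynomially bounded spread, Theorem~\ref{thm:main} applies in the model of~\cite{B}, but the keys are real numbers and a binary heap gives only $O(f\log N)$. We have not been able to obtain $O(f)$ in either setting. In both, once the pair decomposition is given, the priority queue is the only part of the algorithm that takes more than linear time.

\end{document}
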